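\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{20pt}{6pt}{\large\bf}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\ }
\makeatother
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\R{\mathbb R}
\def\LL{\mathbb L}
\def\cS{{\cal S}}
\def\cK{{\cal K}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\Ph{\varPhi}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{\bf Quickest Real-Time Detection of a \\ Brownian Drift with an Arbitrary Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par\leftskip=2cm\rightskip=2cm\footnotesize
A Brownian motion in one or more dimensions is observed in real time. At an
unobservable, exponentially distributed time it acquires a permanent drift, which is
a random vector with a known but arbitrary law. The problem is to raise an alarm so
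as to minimise a weighted sum of the probability of a false alarm and the expected
delay. For every law we characterise the optimal stopping boundary as the unique
solution to a nonlinear Fredholm integral equation among the boundaries that satisfy
a sign condition and can be crossed from the stopping side. The last requirement is
unnecessary when the drift points into a half-space. It cannot be dropped in general:
for a law with two atoms the equation can have infinitely many convex solutions. We
also show that smooth fit holds for all parameter values if and only if the law of the
drift dominates no centred law other than the point mass at zero.
\par}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification 2020.} Primary 60G40, 60J65.
Secondary 35R35, 45G10, 62C10.}
\footnotetext{{\it Key words and phrases:} Quickest detection, random drift, optimal
stopping in infinite dimensions, smooth fit, nonlinear Fredholm integral equation,
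non-uniqueness.}}

\section{Introduction}

Suppose that a Brownian particle moves in $\R^n$ without drift until an unobservable
time $\theta$, and with a constant drift $\mu$ afterwards. The observer knows neither
the size nor the direction of $\mu$, but only its law $\nu$, and wishes to detect
$\theta$. The aim of this paper is to solve this problem for an exponentially
distributed $\theta$ with no assumption on $\nu$.

The error of a stopping time is measured by the Bayes risk of Shiryaev \cite{Sh}, who
solved the problem for a known drift. Ernst and Peskir \cite{EP} solved it when one
unknown coordinate gets a known drift. Their main result \cite[Theorem 5]{EP} states
that the optimal stopping boundary is the unique solution to a nonlinear Fredholm
equation among the continuous decreasing functions on whose graph the running cost is
non-negative. We call the last requirement the \emph{sign condition}. Ernst, Mei and
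Peskir \cite{EMP} extended the solution to several drifting coordinates, where the
generator is hypoelliptic. Bayraktar and Wang \cite{BW} gave conditions for
hypoellipticity with finitely many general drift vectors, the initial drift being a
vertex of their convex hull. For other laws of $\mu$ there are asymptotic solutions
\cite{Be} and monotonicity and robustness results \cite{EV}.

The method of \cite{EP} and \cite{EMP} derives smooth fit from the strong Feller
property and then applies a change-of-variable formula. For a general $\nu$ the state
process is infinite-dimensional and driven by finitely many Brownian motions.
(Stopping problems in Hilbert spaces are studied in \cite{CD} and \cite{BF}, but we do
not rely on that theory.) Moreover, smooth fit turns out to be false in general, as it
is in the adaptive Poisson problem \cite{BDK}. We therefore derive the Fredholm
equation by a scaling argument that uses neither smooth fit nor transition densities.

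We show that for \emph{every} $\nu$ the optimal boundary solves the Fredholm equation,
and that it is the only solution satisfying the sign condition which the state process
can cross from the stopping side (Theorem 9). If $\mu$ points into a half-space, then
the sign condition alone gives uniqueness, with no monotonicity or continuity of the
boundary. If the support of $\nu$ is compact and lies in an open half-space, then
monotonicity alone gives uniqueness, with no sign condition (Theorem 10). Both
statements are stronger than \cite[Theorem 5]{EP} already in the model of that paper.
One would hope that \cite[Theorem 5]{EP} extends word for word to all laws. We disprove
this by an example with two atoms and infinitely many convex solutions (Theorem 12).
We also find exactly which laws give smooth fit for all parameter values (Theorem 8).
To our knowledge no exact characterisation of the optimal rule has been given before
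for a general law of the drift.

\section{Formulation of the problem}

In this section we state the problem and name three classes of laws of the drift.

\medskip

1.\ Let $n\ge1$ and let $\nu$ be a probability measure on $\R^n$. We observe
\begin{equation}
X_t=\mu\,(t-\theta)^++B_t
\end{equation}
where $B$ is a standard Brownian motion in $\R^n$, the vector $\mu$ has law $\nu$, and
$\PP_{\!\pi}(\theta>t)=(1-\pi)e^{-\lambda t}$ for $t\ge0$ with $\pi\in[0,1)$ and
$\lambda>0$. Under $\PP_{\!\pi}$ the variables $B$, $\mu$, $\theta$ are independent.
Given $c>0$, we seek
\begin{equation}\label{risk}
V(\pi)=\inf_\tau\big[\PP_{\!\pi}(\tau<\theta)+c\,\EE_\pi(\tau-\theta)^+\big]
\end{equation}
and a minimiser, where $\tau\in[0,\infty]$ ranges over the stopping times of the
right-continuous filtration generated by $X$.

\medskip

2.\ We call $\nu$ \emph{one-sided} if there is $u\in\R^n$ such that $u\cdot m\ge0$ for
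$\nu$-a.e.\ $m$ and $\nu(u\cdot m>0)>0$. We call it \emph{strictly one-sided} if its
support is compact and lies in $\{u\cdot m>0\}$ for some $u$. The laws in \cite{EP} and
\cite{EMP} are strictly one-sided. We call $\nu$ \emph{balanced} if some probability
measure $\varrho\ll\nu$ other than $\delta_0$ has mean zero. Thus a law on the line is
balanced if and only if it charges both open half-lines. A law with finite support is
balanced if and only if $0$ lies in the convex hull of its non-zero atoms.

\section{Measure change}

In this section we reduce \eqref{risk} to an optimal stopping problem in $L^1(\nu)$.
The reduction follows \cite[Section 3]{EP}.

\medskip

1.\ Let $\PP^m$ be the law under which $X$ is a Brownian motion with drift $m$, and
write $\PP=\PP^0$. These laws are equivalent on bounded time intervals, and the density
of $\PP^m$ with respect to $\PP$ up to time $t$ is $Z_t(m)=\exp(m\cdot X_t-|m|^2t/2)$.
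Our state space is the cone $\cS$ of non-negative functions in $L^1(\nu)$ with the norm
$\|\ph\|=\int|\ph|\,d\nu$. All topological notions are relative to $\cS$. For
$\ph\in\cS$ set
\begin{equation}\label{flow}
\Ph_t^\ph(m)=e^{\lambda t}Z_t(m)\Big(\ph(m)+\lambda\int_0^t\frac{ds}{e^{\lambda s}Z_s(m)}\Big)
=e^{\lambda t}Z_t(m)\ph(m)+\Ph_t^0(m).
\end{equation}
We omit the superscript when the initial point is clear. The process
$e^{-\lambda t}(\|\Ph_t\|+1)$ is a martingale under $\PP$, so that
\begin{equation}\label{mean}
\EE\,e^{-\lambda t}\|\Ph_t^\ph\|=\|\ph\|+1-e^{-\lambda t}.
\end{equation}
The restriction of $\Ph$ to $\{|m|\le k\}$ has continuous paths. By Doob's inequality
the norm of the remainder decreases to zero as $k\to\infty$, uniformly on bounded time
intervals. Hence $\Ph$ has continuous paths in $\cS$. It is a strong Markov process
because \eqref{flow} is a flow driven by the increments of $X$.

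\medskip

2.\ Set $\kappa=\lambda/c$ and $L(\ph)=\|\ph\|-\kappa$, and define
\begin{equation}\label{osp}
J(\ph,\tau)=\EE\int_0^\tau e^{-\lambda t}L(\Ph_t^\ph)\,dt
\qquad\&\qquad \hat V(\ph)=\inf_\tau J(\ph,\tau).
\end{equation}

\textbf{Proposition 1.} \emph{Let $\ph$ be the constant $\pi/(1-\pi)$. Then the risk of
$\tau$ in \eqref{risk} equals $(1-\pi)[1+cJ(\ph,\tau)]$.}

\medskip

\textbf{Proof.} Conditioning on $(\theta,\mu)$ gives
$\PP_{\!\pi}(\tau<\theta)=(1-\pi)\EE e^{-\lambda\tau}$ and
$\PP_{\!\pi}(\theta\le t<\tau)=(1-\pi)e^{-\lambda t}\,\EE[\,\|\Ph_t\|\,I(t<\tau)]$.
Integrate the second identity over $t$ and use
$e^{-\lambda\tau}=1-\lambda\int_0^\tau e^{-\lambda t}dt$ in the first. \qed

3.\ From \eqref{flow} we see that
\begin{equation}\label{affine}
J(\ph,\tau)=J(0,\tau)+\int\ph(m)\,\EE^m\tau\;\nu(dm).
\end{equation}
Thus $\hat V$ is concave and increasing with $-1/c\le\hat V\le0$. Replacing $\tau$ by
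$\tau\wedge T$ increases $J$ by at most $e^{-\lambda T}\!/c$, and therefore
\begin{equation}\label{modulus}
|\hat V(\ph)-\hat V(\psi)|\le T\|\ph-\psi\|+e^{-\lambda T}\!/c\qquad(T>0).
\end{equation}
So $\hat V$ is continuous. Let $C=\{\hat V<0\}$ and $D=\{\hat V=0\}$, and let $\tau_D$ be
the first entry time of $\Ph$ into $D$. The process
\begin{equation}\label{sub}
Y_t=e^{-\lambda t}\hat V(\Ph_t)+\int_0^te^{-\lambda s}L(\Ph_s)\,ds
\end{equation}
is a submartingale, $Y_{t\wedge\tau_D}$ is a martingale, and $\tau_D$ is optimal. For a
finite horizon this is the standard theory of the Snell envelope \cite[Section 2]{PS}.
It passes to the limit because the finite horizon value functions decrease to $\hat V$
uniformly, so that their optimal times increase to $\tau_D$.

\section{Properties of the optimal stopping boundary}

In this section we collect the estimates that take the place of hypoellipticity. A set
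$A\subseteq\cS$ is \emph{decreasing} if $\psi\le\ph\in A$ implies $\psi\in A$. The set
$C$ is open and decreasing, and $D$ is convex. The closure $\bar C$ is decreasing too,
since $\ph_j\to\ph\ge\psi$ implies $\ph_j\wedge\psi\to\psi$.

\medskip

1.\ We first locate the boundary. Set
$\|\ph\|_*=\int\ph(m)(\lambda+|m|^2\!/2)^{-1}\nu(dm)$.

\medskip

\textbf{Proposition 2.} \emph{We have $\{L<0\}\subseteq C\subseteq\{\|\ph\|_*<1/c\}$.}

\medskip

\textbf{Proof.} If $L(\ph)<0$, then waiting until $L(\Ph_t)=0$ has negative cost. For
bounded $\tau$ we have
\begin{equation}
\EE e^{-\lambda\tau}=\EE^m e^{-\lambda\tau-\log Z_\tau(m)}\ge1-(\lambda+|m|^2\!/2)\,\EE^m\tau .
\end{equation}
Hence \eqref{affine} gives $J(\ph,\tau)\ge(\|\ph\|_*-1/c)(1-\EE e^{-\lambda\tau})$. \qed

It follows that $C=\{r\omega\mid\|\omega\|=1,\ 0\le r<b(\omega)\}$ for a function $b$
satisfying $\kappa\le b(\omega)\le1/(c\|\omega\|_*)$. It also follows that
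$\tau_D\le\sigma:=\inf\{t\mid\|\Ph_t^0\|_*\ge1/c\}$ for every initial point. Put
$q(m)=\EE^m\sigma$. Using the optimal time for $\ph$ in \eqref{affine} we get
\begin{equation}\label{lip}
0\le\hat V(\ph+\psi)-\hat V(\ph)\le\int q\,\psi\,d\nu\qquad(\ph,\psi\in\cS).
\end{equation}

\textbf{Lemma 3.} \emph{We have $\int(1+|m|)\,q(m)\,\nu(dm)<\infty$.}

\medskip

\textbf{Proof.} Divide $\R^n$ into congruent cubes of diameter $\sqrt\lambda$. Fix a cube
$Q$ with $p=\nu(Q)>0$ and a point $m\in Q$. Set $a=(\lambda+|m|^2)/2$ and $h=1/a$. For
$m'\in Q$ we have $\lambda+m'\!\cdot m-|m'|^2\!/2\ge a$, $|m'|^2\le4a$ and
$\lambda+|m'|^2\!/2\le4a$. Write $X_t=mt+W_t$ under $\PP^m$. Jensen's inequality on
$Q\times[0,h]$ gives
\begin{equation}
\|\Ph_t^0\|_*\ge\frac{\lambda p}{4a^2}\exp\big(a(t-h)+\bar m\cdot(W_t-\bar W)\big)\qquad(t\ge h)
\end{equation}
where $\bar m$ is the mean of $\nu$ on $Q$ and $\bar W=h^{-1}\!\int_0^hW_s\,ds$. The
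exponent is a Brownian motion with drift $a$ whose value at time $h$ has mean modulus at
most $|\bar m|\sqrt h\le2$. Therefore $q(m)\le(3+\log^+(4a^2\!/(c\lambda p)))/a$. With
$d=1+\mathrm{dist}(0,Q)$ this shows that $\int_Q(1+|m|)q\,d\nu$ is at most a fixed
multiple of $p+p\log(1/p)/d$. Since $p\log(1/p)\le pd+e^{-d}$, the sum over all cubes is
finite. \qed

2.\ The next lemma is a probabilistic version of the non-degeneracy estimate for
obstacle problems \cite{Ca}. Let $\rho_\delta\le\delta$ be the first time at which
$H_t=|X_t|^2+t+e^{-\lambda t}\|\Ph_t^0\|$ equals $\delta>0$.

\medskip

\textbf{Lemma 4.} \emph{Let $\psi\in C$, $\ell>0$ and $\gamma\ge0$. Suppose that almost
surely $L(\Ph_t^\psi)\ge\ell$ for $t\le\rho_\delta$ and
$\hat V(\Ph^\psi_{\rho_\delta})\ge-\gamma$. Then
$\gamma\ge\ell\delta e^{-\lambda\delta}\!/(n+1+\lambda)$.}

\medskip

\textbf{Proof.} Let $\tau=\tau_D\wedge\rho_\delta$. By \eqref{sub} we have
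$0>\hat V(\psi)\ge\ell e^{-\lambda\delta}\EE\tau-\gamma\PP(\tau=\rho_\delta)$. Moreover
$\delta\,\PP(\tau=\rho_\delta)\le\EE H_\tau\le(n+1+\lambda)\EE\tau$. \qed

\textbf{Proposition 5.} \emph{Write $\ph_{[k]}=\ph\,1_{\{|m|\le k\}}$.}

\emph{{\rm(i)} If $\ph\in D$ and $\hat V(\ph_{[k]})=o(k^{-2})$ as $k\to\infty$, then
$r\ph\notin\bar C$ for all $r>1$. This applies to every $\ph\in D$ with bounded support.}

\emph{{\rm(ii)} Fix an initial point and $t>0$. Almost surely, if $r\Ph_t\in\bar C$ for
some $r>1$, then $\Ph_t\in C$.}

\emph{{\rm(iii)} If $\ph\in\partial C$ has bounded support and $L(\ph)>0$, then with
positive probability $\Ph^\ph$ enters $C$ before leaving any given neighbourhood of $\ph$.}

\medskip

\textbf{Proof.} (i) Suppose that $r\ph\in\bar C$. Put $\ell=(\sqrt r-1)\kappa/2$ and choose
$\eps>0$ with $e^{-\eps-\eps^2/2}\ge r^{-1/2}$. As $\|\ph\|\ge\kappa$, we have
$L(\sqrt r\,\ph_{[k]})>\ell$ for large $k$. Since $C$ is decreasing, there are $\psi$
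arbitrarily close to $\ph_{[k]}$ which vanish for $|m|>k$ and satisfy $r\psi\in C$. With
$\delta=\eps^2\!/k^2$ we have $\Ph_t^{r\psi}\ge\sqrt r\,\psi$ for $t\le\rho_\delta$. Thus
Lemma 4 applies to $r\psi$ with $\gamma=-\hat V(\psi)$. Letting $\psi\to\ph_{[k]}$ we
find that $-k^2\hat V(\ph_{[k]})$ stays bounded away from zero, a contradiction.

(ii) By (i) it suffices to show that $\hat V(\Ph_t)-\hat V((\Ph_t)_{[k]})=o(k^{-2})$
almost surely. We remove the tails of the two terms in \eqref{flow} in turn, using
\begin{equation}\label{gauss}
m\cdot x-|m|^2s/2\le|x|^2\!/s-|m|^2s/4 .
\end{equation}
The tail of $e^{\lambda t}Z_t\ph$ has norm $O(e^{-k^2t/4})$, so its effect is
exponentially small by \eqref{modulus} with $T=k$. By the law of the iterated logarithm,
$\sqrt s\,\exp(|X_t-X_{t-s}|^2\!/s)$ is almost surely bounded for $0<s\le t$. Hence
\eqref{gauss} gives $\Ph_t^0(m)=O(1/|m|)$. By \eqref{lip} the effect of the tail of
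$\Ph_t^0$ is then $O(k^{-2}\!\int_{|m|>k}|m|q\,d\nu)$, which is $o(k^{-2})$ by Lemma 3.

(iii) By (i) we have $s\ph\in C$ for $s<1$. Take a ball around $\ph$ inside the given
neighbourhood on which $L\ge\ell>0$. For small $\delta$, the process $\Ph^{s\ph}$ stays in
this ball up to $\rho_\delta$ for all $s\le1$ close to $1$. If $\Ph^\ph_{\rho_\delta}\in D$
almost surely, then concavity gives
$\hat V(\Ph^{s\ph}_{\rho_\delta})\ge\hat V(s\Ph^\ph_{\rho_\delta})\ge-(1-s)/c$. This
contradicts Lemma 4 as $s\uparrow1$. \qed

3.\ The process can follow the curves generated by the noise in the following sense.

\medskip

\textbf{Lemma 6.} \emph{Let $u\cdot m$ be bounded from below $\nu$-a.e., and let $\ph$ have
bounded support. Let $O$ and $O'$ be open sets such that $e^{-s\,u\cdot m}\ph\in O$ for
$0\le s\le s_0$ and $e^{-s_0u\cdot m}\ph\in O'$. Then with positive probability $\Ph^\ph$
enters $O'$ before leaving $O$.}

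\medskip

\textbf{Proof.} Under $\PP^{-s_0u/h}$ we have $X_t=W_t-(s_0t/h)u$ with $W$ a standard
Brownian motion. On $[0,h]$ the process $\Ph^0$ is at most a fixed multiple of the same
functional of $W$. By Doob's inequality it follows that
$\sup_{t\le h}\|\Ph_t^\ph-e^{-(s_0t/h)u\cdot m}\ph\|\to0$ in probability as
$h\downarrow0$. Since this law is equivalent to $\PP$ on $[0,h]$, the claim follows. \qed

4.\ Finally, let $Gg(\ph)=\EE\int_0^\infty e^{-\lambda t}g(\Ph_t^\ph)\,dt$ and
$\Lambda_h(\ph)=h^{-1}(\hat V(\ph)-e^{-\lambda h}\EE\hat V(\Ph_h^\ph))$.

\medskip

\textbf{Lemma 7.} \emph{We have
$L1_C\le\liminf_{h\downarrow0}\Lambda_h\le\limsup_{h\downarrow0}\Lambda_h\le L1_{\bar C}$ and}
\begin{equation}\label{sandwich}
G(L1_C)\le\hat V\le G(L1_{\bar C}).
\end{equation}

\textbf{Proof.} From \eqref{sub} and $\hat V\le0$ we obtain
\begin{equation}
\EE\int_0^{h\wedge\tau_D}\!e^{-\lambda t}L(\Ph_t)\,dt\le h\Lambda_h(\ph)
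\le\EE\int_{h\wedge\rho}^he^{-\lambda t}L(\Ph_t)\,dt
\end{equation}
where $\rho$ is the first entry time into $\bar C$. For the upper bound use
$\EE Y_{h\wedge\rho}\le\EE Y_h$, noting that $\hat V(\Ph_{h\wedge\rho})=0$ when
$\ph\notin\bar C$. Now $\tau_D>0$ on $C$, $\rho>0$ off $\bar C$, and $L(\Ph_t)\to L(\ph)$
in mean as $t\downarrow0$. This gives the first claim. By \eqref{mean} we also have
$-\kappa\le\Lambda_h(\ph)\le\|\ph\|+1$. The Markov property shows that
$\int_0^Te^{-\lambda t}\EE\Lambda_h(\Ph_t)\,dt\to\hat V(\ph)-e^{-\lambda T}\EE\hat V(\Ph_T)$
as $h\downarrow0$. Apply Fatou's lemma in both directions and let $T\to\infty$. \qed

\section{Smooth fit}

In this section we determine for which laws the smooth fit condition in the
free-boundary problem of \cite[Theorem 4]{EP} remains true. We say that \emph{smooth fit}
holds at $\ph\in\partial C$ if $\hat V(s\ph)=o(1-s)$ as $s\uparrow1$. Since
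$0\ge\hat V(s\ph+(1-s)\psi)\ge\hat V(s\ph)$ for $\psi\in\cS$, this means that all
directional derivatives of $\hat V$ vanish at $\ph$.

\medskip

\textbf{Theorem 8.} \emph{{\rm(i)} If $\nu$ is not balanced, then smooth fit holds at
every point of $\partial C$ for all $\lambda$ and $c$.}

\emph{{\rm(ii)} If $\nu$ is balanced, then smooth fit fails at some point of $\partial C$
whenever $\lambda+c$ is small enough. If the support of $\nu$ is $\R^n$, then this happens
for all $\lambda$ and $c$.}

\medskip

\textbf{Proof.} 1.\ Suppose that smooth fit fails at $\ph$. By concavity there is $a>0$
such that $\hat V(s\ph)\le-a(1-s)$ for $s<1$. Let $0<s_j\uparrow1$ and let $\tau_j$ be the
first entry time of $\Ph^{s_j\ph}$ into $D$. These times are at most $\sigma$ and decrease
to a stopping time $\tau$. Set $g_j(m)=\EE^m\tau_j$ and $g(m)=\EE^m\tau$. From
\eqref{affine} we get $s_1\!\int\ph g_1\,d\nu\le1/c$ and
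$0\le J(\ph,\tau_j)=\hat V(s_j\ph)+(1-s_j)\int\ph g_j\,d\nu$. By dominated convergence
$a\le\int\ph g\,d\nu<\infty$. In particular $\PP(\tau>0)>0$, so that $g>0$ everywhere.
Also $\int g\,d\nu<\infty$ by Lemma 3. Fatou's lemma gives $J(\ph,\tau)=0$, and hence
\begin{equation}\label{tangent}
\hat V(\psi)\le\min\Big(0,\int g\,(\psi-\ph)\,d\nu\Big)\qquad(\psi\in\cS).
\end{equation}

By \eqref{sub} we have $-\EE\hat V(\Ph_t)=O(t)$ as $t\downarrow0$. Write
$\int g(\Ph_t-\ph)\,d\nu=M_t+R_t$ where $M_t=\int g\ph\,(Z_t-1)\,d\nu$. Then $\EE M_t=0$,
while $R_t\ge0$ and $\EE R_t=O(t)$. Thus \eqref{tangent} yields
$\EE|M_t|=2\EE M_t^-=O(t)$. Let $\varrho$ be the probability measure proportional to
$g\ph\,d\nu$. Multiplying $M_t$ by $\exp(iy\cdot X_t/\sqrt t)$ and taking expectations, we
find for every unit vector $y$ that
\begin{equation}
\int\big(e^{i\sqrt t\,y\cdot m}-1\big)\,\varrho(dm)=O(t).
\end{equation}
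The real part and Fatou's lemma show that $\varrho$ has a finite second moment. The
imaginary part then shows that $\varrho$ has mean zero. If $\varrho=\delta_0$, then $\ph$
vanishes off the origin and $\|\Ph_t\|\ge e^{\lambda t}\|\ph\|>\kappa$ for $t>0$, which
contradicts $J(\ph,\tau)=0$. So $\nu$ is balanced and (i) is proved.

\medskip

2.\ Let $\varrho\ll\nu$ be centred with $\varrho\ne\delta_0$, and let $\cal W$ be the span
of its support. Then $\varrho$ charges $\{u\cdot m>0\}$ for every non-zero $u\in\cal W$.
By compactness so does its restriction to a large ball $\{|m|\le k\}$. The Laplace
transform of this restriction attains its minimum over $\cal W$, and the corresponding
exponential tilt is centred. We thus obtain $\omega\in\cS$ vanishing for $|m|>k$ such that
$\|\omega\|=1$, $\int m\,\omega\,d\nu=0$ and $\omega\,d\nu\ne\delta_0$.

Put $\bar Z_t=\int\omega Z_t\,d\nu$ and $d_t=\EE(1-\bar Z_t)^+>0$. For
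$\tau=t+tI(\bar Z_t<1)$ we have $\EE\int_0^\tau(\bar Z_s-1)\,ds=-td_t$. Using \eqref{mean}
and $1-e^{-\lambda s}\le\lambda s$ we get
\begin{equation}
J(\kappa\omega,\tau)\le\kappa t\,\big(2(\lambda+c)t-d_t\big).
\end{equation}
Hence $\kappa\omega\in C$ when $\lambda+c<d_1/2$. If $\nu$ has full support, then the
construction of $\omega$ applies to the restriction of $\nu$ to $\{|m|\ge k_0\}$, and
$d_t\to1$ as $k_0\to\infty$ by \eqref{gauss}. Taking $t<1/(4\lambda+4c)$ and $k_0$ large
we again get $\kappa\omega\in C$.

\medskip

3.\ It remains to show that smooth fit fails somewhere if $\kappa\omega\in C$. Put
$\omega_x=e^{m\cdot x}\omega$. This depends only on the projection of $x$ onto $\cal W$.
We have $\|\omega_x\|\ge1$ by Jensen's inequality, and $\|\omega_x\|\to\infty$ as
$|x|\to\infty$ in $\cal W$. By Proposition 2 the minimum
$w(r)=\min_x\hat V(r\omega_x)$ is attained for $r>0$ and vanishes for large $r$. The
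function $w$ is concave and increasing, and its smallest zero $r_*$ exceeds $\kappa$.

Let $\kappa<r<r_*$ and let $x$ be a minimiser. Starting at $r\omega_x\in C$ we have
$\Ph_h\ge re^{-k^2h/2}\omega_{x+X_h}$. Therefore
$h\Lambda_h(r\omega_x)\le w(r)-w(re^{-k^2h/2})$, and Lemma 7 gives
$k^2r\,w'(r-)/2\ge L(r\omega_x)\ge r-\kappa$. It follows that $w(r)\le-a(r_*-r)$ for
$r<r_*$ where $a=2(r_*-\kappa)/(k^2r_*)>0$.

Choose $r_j\uparrow r_*$ with minimisers $x_j\in\cal W$ converging to some $x_*$. The
concave function $r\mapsto\hat V(r\omega_{x_j})$ vanishes at $r_*$ and is at most
$-a(r_*-r_j)$ at $r_j$. So it is at most $-a(r_*-r)$ for all $r\le r_j$. Letting
$j\to\infty$ we see that $r_*\omega_{x_*}$ belongs to $\partial C$ and that smooth fit
fails there. \qed

\section{Nonlinear integral equation}

In this section we characterise $C$ by the Fredholm equation and then state the solution
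to the initial problem.

\medskip

1.\ For an open set $A\subseteq\cS$ let
$K_A(t;\ph)=\EE[L(\Ph_t^\ph)I(\Ph_t^\ph\in A)]$ and $U_A=G(L1_A)$. The equation for $A$ is
\begin{equation}\label{fred}
U_A(\ph)=\int_0^\infty e^{-\lambda t}K_A(t;\ph)\,dt=0\qquad(\ph\in\partial A).
\end{equation}
We call an open set $A$ \emph{admissible} if $\|\cdot\|_*$ is bounded on $A$ and the sign
condition $\{L<0\}\subseteq A$ holds. In the model of \cite{EP}, the region below any
function from the class in \cite[Theorem 5]{EP} is admissible, and \eqref{fred} is
equation (8.3) of that paper. We call $A$ \emph{accessible} if every open set
$O\subseteq\{L>0\}$ meeting $\partial A$ contains a point outside $A$ from which, with
positive probability, $\Ph$ enters $A$ before leaving $O$.

\medskip

\textbf{Theorem 9 (Existence and uniqueness).} \emph{Let $\nu$ be any probability measure
on $\R^n$.}

\emph{{\rm(i)} The set $C$ is admissible and accessible, it solves \eqref{fred}, and}
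\begin{equation}\label{rep}
\hat V(\ph)=\int_0^\infty e^{-\lambda t}K_C(t;\ph)\,dt\qquad(\ph\in\cS).
\end{equation}

\emph{{\rm(ii)} If an admissible solution $A$ to \eqref{fred} is accessible, or satisfies
$U_A\le0$ on $A$, then $A=C$.}

\emph{{\rm(iii)} If $\nu$ is one-sided, then $C$ is the only admissible solution to
\eqref{fred}.}

\medskip

\textbf{Proof.} 1.\ \emph{Existence.} Fix $r>1$ and mark with a prime the objects for which
$c$ is replaced by $rc$. Since $\Ph^{r\ph}\le r\Ph^\ph$, we have
$\hat V(r\ph)\le r\hat V'(\ph)$, and so $r\bar C'\subseteq\bar C$. By Proposition 5(ii),
for each $t>0$, almost surely $\Ph_t\in\bar C'$ implies $\Ph_t\in C$. Note that
$L'=L+\kappa-\kappa/r$ and that $L'\ge0$ off $C'$. Applying \eqref{sandwich} to both
problems we get
\begin{equation}
U_C\le\hat V\le\hat V'\le G(L'1_{\bar C'})\le G(L'1_C)\le U_C+(1-1/r)/c .
\end{equation}
Letting $r\downarrow1$ proves \eqref{rep}, and hence \eqref{fred} for $C$. The set $C$ is
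admissible by Proposition 2.

\medskip

2.\ \emph{Uniqueness.} The next two steps adapt the argument of \cite{Pe} and \cite{DuPe}.
Equations for unknown sets are also treated in \cite{CCMS}. For any open solution $A$ the
strong Markov property gives
\begin{equation}\label{smp}
U_A(\ph)=\EE\Big[\int_0^\tau e^{-\lambda t}(L1_A)(\Ph_t)\,dt+e^{-\lambda\tau}U_A(\Ph_\tau)I(\tau<\infty)\Big].
\end{equation}
Taking for $\tau$ the entry time into $\bar A$, and then the exit time $\tau^A$ from $A$,
we find that
\begin{equation}\label{off}
U_A=0\ \text{ off }A\qquad\&\qquad U_A=J(\,\cdot\,,\tau^A)\ge\hat V\ \text{ on }\cS .
\end{equation}
Suppose that $A$ is admissible and $U_A\le0$. Since $L1_A\le L$, \eqref{smp} gives
$U_A\le\hat V$. Thus $U_A=\hat V$ and $C\subseteq A$. If $\ph\in A\cap D$, choose $r>1$
with $r\ph\in A$ and let $\tau>0$ be the exit time of $\Ph^{r\ph}$ from $A$. As $\ph\ne0$,
\eqref{affine} gives $0\ge\hat V(r\ph)=J(r\ph,\tau)>J(\ph,\tau)\ge0$, which is impossible.
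Hence $A=C$.

Suppose next that $A$ is an admissible solution with $A\subseteq\bar C$. Since $A$ is open,
Proposition 5(ii) shows that $U_A=G(L1_{A\cap C})$. This is at most $U_C\le0$ because
$L\ge0$ on $C\setminus A$. So again $A=C$.

\medskip

3.\ Let $A$ be any admissible solution and put $O=\cS\setminus\bar C$. Note that $L>0$ on
$O$. Apply \eqref{smp} to $\ph\in O\setminus A$ with $\tau$ the exit time from $O$. The
left-hand side is zero, and $U_A(\Ph_\tau)\ge\hat V(\Ph_\tau)=0$ by \eqref{off}. Therefore
the integral vanishes almost surely. Since $A$ is open, this means that
\begin{equation}\label{noentry}
\text{from no point of $O\setminus A$ can $\Ph$ enter $A$ before leaving $O$.}
\end{equation}
By the previous step it remains to show that $A\cap O$ is empty. Suppose that
$\psi\in A\cap O$. The ray $\{r\psi\mid r\ge1\}$ stays in $O$ and leaves $A$, so $O$ meets
$\partial A$. If $A$ is accessible this contradicts \eqref{noentry}, and (ii) follows. If
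$\nu$ is one-sided, we can choose $\psi$ with bounded support and with
$\int_{u\cdot m>0}\psi\,d\nu>0$. Then $e^{s\,u\cdot m}\psi$ increases in $s\ge0$, stays in
$O$, and lies outside $A$ for some large $s=s_0$. Lemma 6 applied to
$e^{s_0u\cdot m}\psi$ contradicts \eqref{noentry}, and (iii) follows.

\medskip

4.\ \emph{Accessibility of $C$.} Let $A$ be the interior of $\bar C$. It is admissible, and
Proposition 5(ii) gives $U_A=U_C=\hat V$. So $A$ solves \eqref{fred} and $A=C$ by (ii).
Thus every ball centred on $\partial C$ meets both open sets $C$ and $\cS\setminus\bar C$,
and it meets them at points with bounded support. The segment joining two such points
contains a point of $\partial C$, to which Proposition 5(iii) applies if the ball lies in
$\{L>0\}$. \qed

2.\ For the laws in \cite{EP} and \cite{EMP} one can instead keep monotonicity and discard
the sign condition.

\medskip

\textbf{Theorem 10.} \emph{If $\nu$ is strictly one-sided, then $C$ is the only non-empty,
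bounded, open and decreasing set that solves \eqref{fred}.}

\medskip

\textbf{Proof.} The norms $\|\cdot\|$ and $\|\cdot\|_*$ are now equivalent. Let $A$ be such
a set and put $M=\sup_A|L|$. By Theorem 9 it suffices to verify the sign condition.

\medskip

1.\ We first show that $U_A\le0$. Fix $\ph\in A$ and a constant $R$ with
$\ph+R\notin A$. Put $r_j=jR/N$ for $0\le j\le N$, write $\Ph^{(j)}=\Ph^{\ph+r_j}$, and let
$\tau_j$ be the exit time of $\Ph^{(j)}$ from $A$. At time $\tau_j$ the larger process
$\Ph^{(j+1)}$ is outside $A$ too. Using \eqref{smp} and \eqref{off} with $\tau=\tau_j$ for
both processes, and $L(\Ph^{(j)})\le L(\Ph^{(j+1)})$, we get
\begin{equation}
U_A(\ph+r_j)-U_A(\ph+r_{j+1})\le M\!\int_0^\infty\!e^{-\lambda t}\,\PP(E_j(t))\,dt
\end{equation}
where $E_j(t)=\{t<\tau_j,\ \Ph_t^{(j+1)}\notin A\}$. These events are disjoint, so
$U_A(\ph)\le M\int_0^\infty e^{-\lambda t}\PP(\bigcup_jE_j(t))\,dt$.

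Fix $t>0$. For $s$ near $t$ the functions $\Ph_s^0$ are bounded away from zero on the
support of $\nu$. Hence \eqref{flow} gives
\begin{equation}
\Ph_t^{\ph+r}(m)\le\big(e^{m\cdot(X_t-X_s)}+O(t-s)\big)\,\Ph_s^{\ph+r}(m)
\end{equation}
as $s\uparrow t$, uniformly in $m$ and $r\ge0$. The set of $x$ such that $m\cdot x\le-1$ on
the support has non-empty interior. By Blumenthal's 0--1 law for the reversed path,
$(X_t-X_s)/\sqrt{t-s}$ almost surely lies in this set for some $s$ arbitrarily close to
$t$. For such $s$ the factor above is at most $e^{-\sqrt{t-s}}+O(t-s)<1$. So there are
random $s<t$ and $\eta>0$ such that $\Ph_t^{\ph+r+\eta}\le\Ph_s^{\ph+r}$ for all $r\ge0$.
As $A$ is decreasing, no $E_j(t)$ occurs once $R/N\le\eta$. Letting $N\to\infty$ gives
$U_A(\ph)\le0$.

\medskip

2.\ Suppose that $\ph\notin A$ and $L(\ph)<0$. Apply \eqref{smp} with the exit time from
$\{L<0\}$. Both terms on the right are non-positive and their sum has mean zero, so
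$\Ph^\ph$ cannot enter $A$ before leaving $\{L<0\}$. But $e^{-s\,u\cdot m}\ph$ decreases to
$0\in A$ as $s\to\infty$. This contradicts Lemma 6. \qed

3.\ Combining Proposition 1 with Theorem 9 we solve the initial problem.

\medskip

\textbf{Corollary 11.} \emph{For any law $\nu$ and $\ph\equiv\pi/(1-\pi)$ we have
$V(\pi)=(1-\pi)[1+c\hat V(\ph)]$ with $\hat V$ given by \eqref{rep}. An optimal stopping
time in \eqref{risk} is}
\begin{equation}
\tau_*=\inf\big\{t\ge0\bigm|\Ph_t\ne0,\ \|\Ph_t\|\ge b\big(\Ph_t/\|\Ph_t\|\big)\big\}
\end{equation}
\emph{where $\Ph=\Ph^\ph$ is given by \eqref{flow} and $b$ describes the unique admissible
and accessible solution to \eqref{fred}.}

\medskip

Here $\|\Ph_t\|$ is the posterior odds that the change has occurred, and $\Ph_t/\|\Ph_t\|$
is the posterior density of $\mu$ given that it has.

\section{Multiple solutions}

In this section we show that accessibility cannot be omitted from Theorem 9(ii), even for
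convex boundaries. The law $\nu=\delta_0$ is a trivial counterexample. The next theorem
gives one in which both drifts are non-zero and $\Ph$ is hypoelliptic.

\medskip

\textbf{Theorem 12.} \emph{There are $\lambda,c>0$ and a law $\nu$ on $\R$ with two
non-zero atoms for which \eqref{fred} has infinitely many admissible solutions of the form
$A=\{\ph_2<a(\ph_1)\}$ with $a$ continuous, decreasing and convex.}

\medskip

The idea is to find a part of $D$ that the process can reach only from $C$, to cut off its
tip, and to compensate by a small change of the running cost inside $C$.

\medskip

\textbf{Proof.} 1.\ \emph{Coordinates.} For small $\eps>0$ let $\nu$ have atoms
$m_1=-\eps$ and $m_2=1$ with weights $p_1=\eps$ and $p_2=1-\eps$. Let $c=\eps$ and
$\eps^2\le\lambda\le\eps/2$. Then $\cS=[0,\infty)^2$ and $\Ph$ has the generator
\begin{equation}
\LL=\sum_i\lambda(1+\ph_i)\partial_i+\frac12\sum_{i,j}m_im_j\ph_i\ph_j\partial_{ij}.
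\end{equation}
Bracketing the drift field once and twice with the noise field gives non-zero multiples of
$(m_1,m_2)$ and $(m_1^2,m_2^2)$. So $\Ph_t$ has a density for $t>0$ by H\"ormander's
theorem \cite{Ho}.

Put $\varrho_1=1/(1+\eps)$ and $\varrho_2=\eps/(1+\eps)$, so that $\sum\varrho_im_i=0$ and
$\sum\varrho_im_i^2=\eps$. Define coordinates on the open quadrant by
$p_i\ph_i=\kappa\varrho_ie^{z+m_iy}$. Then $z$ is a concave function of $\ph$, and
$\LL=\frac12\partial_{yy}+\beta\partial_y+v\partial_z$ with $\beta$ smooth and
\begin{equation}\label{vel}
v=\lambda-\frac\eps2+\lambda\sum_i\frac{\varrho_i}{\ph_i}
=\lambda-\frac\eps2+\eps e^{-z}\sum_ip_ie^{-m_iy}.
\end{equation}
With $\eta=1/3$ we have $v>0$ for $|y|\le\eta$ and $z\le\eta$. In this region $z$
increases along $\Ph$ and serves as a time variable. We have $D=\{z\ge f(y)\}$, where $f$
lies above the curve $f_0(y)=-\log\sum\varrho_ie^{m_iy}$ on which $L=0$. The function
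$f_0$ is strictly concave with maximum $f_0(0)=0$.

The function $f$ is jointly continuous in $(\lambda,y)$. Indeed, $\hat V$ is jointly
continuous in $(\lambda,\ph)$ by truncating the horizon, which gives lower semicontinuity.
If $z>f(y)$, then $\hat V=0$ and $L>0$ near $(y,z)$. For nearby $\lambda$ the value
function is uniformly small there, so points near $(y,z)$ remain in $D$ by Lemma 4. This
gives upper semicontinuity.

\medskip

2.\ \emph{We have $f(0)>0$ for $\lambda=\eps^2$ if $\eps$ is small.} Start at $y=z=0$. As
$\eps\downarrow0$ we find from \eqref{flow} that
\begin{equation}
\eps^{-2}e^{-\lambda t}L(\Ph_t)\to R_t-1-X_t\qquad\text{where}\qquad
R_t=Z_t\Big(1+\int_0^t\frac{ds}{Z_s}\Big)
\end{equation}
and $Z=Z(1)$. The convergence is in mean, uniformly on bounded time intervals. It
suffices to find a bounded $\tau$ with $\EE\int_0^\tau(R_t-X_t)\,dt<0$.

By time reversal $R_t$ has the law of $Z_t+\int_0^tZ_s\,ds$. Splitting the integral into
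unit intervals and using that $\EE Z_j^{7/8}$ decays geometrically, we get
$\sup_t\EE R_t^{7/8}<\infty$. Let $\rho$ be the first time at which $R$ equals $T^2$, and
let $\tau=\rho\wedge(T+TI(X_T>0))$. As $T\to\infty$ we have
\begin{equation}
\EE\int_0^\tau R_t\,dt\le\int_0^{2T}\!\EE(R_t\wedge T^2)\,dt=O(T^{5/4}).
\end{equation}
Doob's inequality gives $\PP(\rho\le2T)=O(1/T)$, so by the Cauchy--Schwarz inequality
$\EE\int_0^\tau X_t\,dt=T^{3/2}\!/\sqrt{2\pi}+O(T)$. The claim follows. We fix such an
$\eps$.

\medskip

3.\ \emph{For some $\lambda$ the function $f$ has a valley.} Suppose that $f$ has a local
maximum at $y_0$ with $|y_0|<\eta$ and $f(y_0)<\eta$. Since $z$ increases, the process
started at $(y_0,f(y_0))$ stays in $D$ until it leaves a neighbourhood of this point. By
Proposition 5(iii) we must have $L=0$ there. Then $f_0$ also has a local maximum at $y_0$,
and so
\begin{equation}\label{locmax}
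y_0=0\qquad\&\qquad f(y_0)=0 .
\end{equation}
The continuous function $\bar f(\lambda)=\max_{|y|\le\eta}f(y)\ge0$ is positive at
$\lambda=\eps^2$. It vanishes at $\lambda=\eps/2$, because then $v>0$ everywhere and
$L\ge0$ on $\{z\ge0\}$. Let $\lambda_0$ be its first zero. For $\lambda=\lambda_0$ we have
$f(\pm\eta/2)<0$ by \eqref{locmax}. Fix $\lambda<\lambda_0$ so close to $\lambda_0$ that
$f(\pm\eta/2)<0$ and $0<\bar f(\lambda)<\eta$. By \eqref{locmax} the maximum
$\bar f(\lambda)$ is attained at an endpoint. Let $\cal I$ be the open interval between $0$
and this endpoint. Then $f\ge0$ at both ends of $\cal I$, while $z_*=\min_{\cal I}f<0$.

Put $Q={\cal I}\times(z_*-1,0)$ and $z_1=z_*/2$. The operator $\LL$ is uniformly parabolic
on $\bar Q$. The set $\varGamma=\bar Q\cap D\cap\{z\le z_1\}$ is a compact subset of $Q$
with positive area. Choose $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $\zeta=1$ near
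$\varGamma$. Then $F=\mathrm{supp}\,\nabla\zeta\cap\{z\le z_1\}$ is a compact subset of
$C\cap Q$. Below we use the standard interior Schauder estimates and $L^p$ estimates for
linear parabolic equations \cite{Li}.

\medskip

4.\ \emph{The Hessian $H$ of $\hat V$ in $(\ph_1,\ph_2)$ is negative definite on $C\cap Q$.}
On this set $\hat V$ is smooth and $\LL\hat V-\lambda\hat V=-L$. Suppose that
$H(\ph)h=0$ with $h\ne0$. Let $O$ be a small open $(y,z)$-rectangle around $\ph$ with
closure in $C\cap Q$, and let $\rho$ be the exit time from $O$. Put
$h_t^i=e^{\lambda t}Z_t(m_i)h_i$, so that $\Ph_t^{\ph+sh}=\Ph_t+sh_t$ and
\begin{equation}\label{ratio}
d\log|h_t^i/\Ph_t^i|=-(\lambda/\Ph_t^i)\,dt\qquad\text{if }h_i\ne0 .
\end{equation}
Apply the martingale property in \eqref{sub} at $\ph+sh$ and differentiate twice in $s$.
Since $L$ is affine, $e^{-\lambda t}h_t\cdot H(\Ph_t)h_t$ stopped at $\rho$ has mean zero.
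As $H$ is negative semi-definite, we get $H(\Ph_t)h_t=0$ for $t\le\rho$. By the support
theorem, the points visited with positive probability before $\rho$ are dense in the open
set $O'$ of all points of $O$ whose $z$-coordinate exceeds that of $\ph$.

If $h$ is parallel to the $i$-th axis, then $\partial_i\hat V$ is constant on $O'$.
Differentiating $\LL\hat V-\lambda\hat V=-L$ in $\ph_i$ gives $0=-p_i$, which is false.
Hence $H_{11}$ and $H_{22}$ are negative on $C\cap Q$. It follows that $h_1h_2\ne0$ and
that $H_{12}\ne0$ on $\bar O$ if $O$ is small. The smooth function
$g=\log|\ph_2H_{12}/(\ph_1H_{11})|$ satisfies
$g(\Ph_t)=\log|h_t^1/\Ph_t^1|-\log|h_t^2/\Ph_t^2|$. Comparing \eqref{ratio} with It\^o's
formula we get $g_y=0$ and $vg_z=\lambda(1/\ph_2-1/\ph_1)$ on $O'$. For fixed $z$ the
functions $1$, $1/\ph_1$, $1/\ph_2$ of $y$ are linearly independent. So \eqref{vel} gives
$\varrho_1g_z=-1$ and $\varrho_2g_z=1$, a contradiction.

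\medskip

5.\ \emph{Perturbed problems.} Let $\cK$ be the set of functions $\chi$ that vanish outside
$F$ and have $W^{4,\infty}$ norm at most $\alpha$. It is convex, and compact in the uniform
norm. Let $V_\chi$, $C_\chi$, $D_\chi$ refer to the problem \eqref{osp} with running cost
$L+\chi$. Then $|V_\chi-V_{\chi'}|\le\sup|\chi-\chi'|/\lambda$. The properties of
\eqref{sub} and Lemmas 4 and 7 remain valid with the same proofs.

Choose compact sets $F'\subset F''$ in $C\cap Q$ with $F\subset\mathrm{int}\,F'$ and
$F'\subset\mathrm{int}\,F''$. For small $\alpha$ a fixed neighbourhood of $F''$ lies in
$C_\chi$, and $(\lambda-\LL)(V_\chi-\hat V)=\chi$ there. By the interior estimates and
Step 4, the Hessian of $V_\chi$ is negative definite on $F''$. The set $C_\chi$ contains
$\{L<0\}$, and it is bounded by Proposition 2 because $L+\chi\ge L-\alpha$.

We claim that $V_\chi$ is concave. The argument is a form of the concavity maximum
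principle \cite{Ko}. Put $\Delta(\ph,h)=V_\chi(\ph+h)+V_\chi(\ph-h)-2V_\chi(\ph)$ and
consider $h$ with $|h_i|\le s_0\ph_i$. By \eqref{ratio} this bound is inherited by
$(\Ph_t,h_t)$. For small $s_0$ we have $\Delta\le0$ when $\ph\in F'\cup D_\chi$, and
$\ph\pm h\notin F$ when $\ph\notin F'$. Let $\tau$ be the entry time of $\Ph^\ph$ into
$F'\cup D_\chi$. Before $\tau$ the running cost equals the affine function $L$ along all
three processes. The submartingale property at $\ph\pm h$ and the martingale property at
$\ph$ give
$\Delta(\ph,h)\le\EE e^{-\lambda(t\wedge\tau)}\Delta(\Ph_{t\wedge\tau},h_{t\wedge\tau})$.
Letting $t\to\infty$ we get $\Delta\le0$, which proves the claim.

Thus $D_\chi$ is convex and its boundary has zero area. As $\Ph_t$ has a density and
$F\subset C_\chi$, Lemma 7 gives
\begin{equation}\label{reppert}
V_\chi=G(L1_{C_\chi})+G\chi .
\end{equation}
If $\chi_j\to\chi$ in $\cK$, then each point of $C_\chi$ is eventually in $C_{\chi_j}$.
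Each interior point of $D_\chi$ is eventually in $D_{\chi_j}$ by Lemma 4. So
$\chi\mapsto1_{D_\chi}$ is continuous into $L^1(Q)$. Decreasing $\alpha$, we may assume
that for all $\chi\in\cK$ the set $\bar Q\cap D_\chi\cap\{z\le z_1\}$ has more than half
the area of $\varGamma$ and lies in a fixed compact subset of $\mathrm{int}\{\zeta=1\}$.

\medskip

6.\ \emph{Fixed point.} For small $\delta>0$ choose $z_\chi<z_1$ such that
$\varGamma_\chi=Q\cap D_\chi\cap\{z<z_\chi\}$ has area $\delta$. Then $1_{\varGamma_\chi}$
depends continuously on $\chi$ in $L^1(Q)$, and hence in $L^4(Q)$. Let $w$ solve
$(\lambda-\LL)w=L1_{\varGamma_\chi}$ in $Q$ with zero data on the lateral sides and on
$\{z=0\}$. Then $w=0$ for $z\ge z_\chi$, and $w>0$ in the interior of $\varGamma_\chi$. The
$L^4$ estimate gives $\sup|w|=O(\delta^{1/4})$. Near $\mathrm{supp}\,\nabla\zeta$ the
equation is homogeneous, so each derivative of $w$ is $O(\delta^{1/4})$ there, uniformly
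in $\chi$. Consequently, for small $\delta$,
\begin{equation}
{\cal T}\chi=w\,\LL\zeta+\zeta_yw_y
\end{equation}
defines a map of $\cK$ into itself. It is continuous by the same estimates. By Schauder's
theorem it has a fixed point $\chi$. For this $\chi$ we have
$(\lambda-\LL)(\zeta w)=L1_{\varGamma_\chi}-\chi$, and therefore
\begin{equation}\label{local}
\zeta w=G(L1_{\varGamma_\chi})-G\chi .
\end{equation}
To justify \eqref{local}, apply It\^o's formula with smooth compactly supported
approximations of $L1_{\varGamma_\chi}$, and pass to the limit using the density of $\Ph_t$.

Let $A=C_\chi\cup(Q\cap\{z<z_\chi\})$. This admissible set is the disjoint union of $C_\chi$
and $\varGamma_\chi$. Adding \eqref{reppert} and \eqref{local} we obtain
\begin{equation}
U_A=V_\chi+\zeta w .
\end{equation}
Both terms vanish off $A$, so $A$ solves \eqref{fred}. Since $U_A=w$ on $\varGamma_\chi$,
we have $0<\sup U_A=O(\delta^{1/4})$. Hence $A\ne C$, and $\delta\downarrow0$ yields
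infinitely many different solutions.

Finally, the complement $D_\chi\setminus\varGamma_\chi$ of $A$ is convex. Indeed, a segment
joining two of its points lies in $D_\chi$. A maximal open subsegment in $\varGamma_\chi$
would have its ends in $Q\cap\{z\ge z_\chi\}$, which contradicts the concavity of $z$. A
closed convex subset of the quadrant with bounded complement is the epigraph of a
continuous, decreasing and convex function. This completes the proof. \qed

\section{Drift of unknown sign}

In this section we treat the simplest balanced law. Here accessibility is not needed, and
the failure of smooth fit appears in the Bayes risk itself. We use the theorem of Davis
\cite{Da} that the infimum of $\EE X_\tau^4/\EE\tau^2$ over the non-zero bounded stopping
times of a standard Brownian motion on the line equals $(3-\sqrt6)^2$.

\medskip

\textbf{Proposition 13.} \emph{Let $n=1$ and $\nu=(\delta_a+\delta_{-a})/2$ with $a>0$.
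Then $C$ is the only admissible solution to \eqref{fred}. At the smallest prior
probability $\pi_*$ for which immediate stopping is optimal, the Bayes risk $V$ has a
corner if $\lambda+c<(\sqrt6-2)a^2$, and it is differentiable if $\lambda+c\ge a^2\!/2$.}

\medskip

\textbf{Proof.} Write $\ph(\pm a)=ze^{\pm y}$, so that $L=z\cosh y-\kappa$. Along $\Ph$ we
have
\begin{equation}\label{yz}
dy=-\lambda z^{-1}\sinh y\,dt+a\,dX\qquad\&\qquad dz=\big((\lambda-a^2\!/2)z+\lambda\cosh y\big)dt .
\end{equation}
The pair $(|y|,z)$ is Markov in the filtration of $X$ and solves the same system reflected
at $y=0$. In this system the drift of each coordinate increases in the other. For two
solutions driven by one Brownian motion, Gronwall's inequality applied to
$(|y|-|y'|)^++(z-z')^+$ shows that the initial order is preserved. Hence $\hat V$
increases in $|y|$. The curves along which $|y|$ increases and $z$ is fixed therefore
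preserve $\cS\setminus\bar C$, and they leave every bounded set. Uniqueness follows from
\eqref{noentry} and Lemma 6 as before.

In Step 3 of the proof of Theorem 8 with $\omega\equiv1$ the minimum is now attained at
$x=0$. So $V$ has a corner at $\pi_*$ whenever the constant function $\kappa$ belongs to
$C$. Starting at this function we have
$e^{-\lambda t}L(\Ph_t)=\frac12\kappa a^2(X_t^2-\gamma t)+o(t)$ in mean, where
$\gamma=1-2(\lambda+c)/a^2$. If $\tau_h$ is the Brownian rescaling of a bounded stopping
time $\tau$ by the time factor $h$, then
\begin{equation}
J(\kappa,\tau_h)=\tfrac1{12}\kappa a^2h^2\big(\EE X_\tau^4-3\gamma\,\EE\tau^2\big)+o(h^2).
\end{equation}
This is negative for a suitable $\tau$ and small $h$ if $3\gamma>(3-\sqrt6)^2$, which is
the first stated condition.

If $\lambda+c\ge a^2\!/2$, then \eqref{yz} shows that $z\ge\kappa$ at all times when we
start at $\kappa$. So $L(\Ph_t)>0$ for almost all $t$. Hence $\pi_*=\kappa/(1+\kappa)$ and
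$\tau=0$ is the only optimal time there. Step 1 of the proof of Theorem 8 shows that a
corner would produce another one. \qed

\textbf{Remark 14 (Open questions).} We have not determined exactly which laws that are
not one-sided admit the extra solutions of Theorem 12. In particular, we do not know
whether a centred normal law does. Nor do we know whether Theorem 10 extends to all laws
carried by an open half-space.

\begin{thebibliography}{99}\small

\bibitem{BDK} {\sc Bayraktar, E., Dayanik, S.} and {\sc Karatzas, I.} (2006). Adaptive
Poisson disorder problem. \emph{Ann. Appl. Probab.} 16 (1190--1261).

\bibitem{BW} {\sc Bayraktar, E.} and {\sc Wang, Y.} (2025). On hypoellipticity of
degenerate operators in testing and detection problems. arXiv:2510.22150.

\bibitem{Be} {\sc Beibel, M.} (1997). Sequential change-point detection in continuous time
when the post-change drift is unknown. \emph{Bernoulli} 3 (457--478).

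\bibitem{BF} {\sc Bolli, G.} and {\sc Ferrari, G.} (2026). Continuous differentiability of
the value function for infinite-dimensional finite-horizon optimal stopping and related
variational inequalities. arXiv:2607.03318.

\bibitem{Ca} {\sc Caffarelli, L. A.} (1998). The obstacle problem revisited.
\emph{J. Fourier Anal. Appl.} 4 (383--402).

\bibitem{CD} {\sc Chiarolla, M. B.} and {\sc De Angelis, T.} (2016). Optimal stopping of a
Hilbert space valued diffusion: an infinite dimensional variational inequality.
\emph{Appl. Math. Optim.} 73 (271--312).

\bibitem{CCMS} {\sc Christensen, S., Crocce, F., Mordecki, E.} and {\sc Salminen, P.}
(2019). On optimal stopping of multidimensional diffusions. \emph{Stochastic Process.
Appl.} 129 (2561--2581).

\bibitem{Da} {\sc Davis, B.} (1976). On the $L^p$ norms of stochastic integrals and other
martingales. \emph{Duke Math. J.} 43 (697--704).

\bibitem{DuPe} {\sc Du Toit, J.} and {\sc Peskir, G.} (2009). Selling a stock at the
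ultimate maximum. \emph{Ann. Appl. Probab.} 19 (983--1014).

\bibitem{EV} {\sc Ekstr\"om, E.} and {\sc Vaicenavicius, J.} (2019). Monotonicity and
robustness in Wiener disorder detection. \emph{Sequential Anal.} 38 (57--68).

\bibitem{EMP} {\sc Ernst, P. A., Mei, H.} and {\sc Peskir, G.} (2024). Quickest real-time
detection of multiple Brownian drifts. \emph{SIAM J. Control Optim.} 62.
arXiv:2305.05721.

\bibitem{EP} {\sc Ernst, P. A.} and {\sc Peskir, G.} (2022). Quickest real-time detection
of a Brownian coordinate drift. \emph{Ann. Appl. Probab.} 32 (2652--2670). Numbering
refers to the July 2020 version of arXiv:2007.14786.

\bibitem{Ho} {\sc H\"ormander, L.} (1967). Hypoelliptic second order differential
equations. \emph{Acta Math.} 119 (147--171).

\bibitem{Ko} {\sc Korevaar, N. J.} (1983). Convex solutions to nonlinear elliptic and
parabolic boundary value problems. \emph{Indiana Univ. Math. J.} 32 (603--614).

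\bibitem{Li} {\sc Lieberman, G. M.} (1996). \emph{Second Order Parabolic Differential
Equations}. World Scientific.

\bibitem{Pe} {\sc Peskir, G.} (2005). On the American option problem.
\emph{Math. Finance} 15 (169--181).

\bibitem{PS} {\sc Peskir, G.} and {\sc Shiryaev, A. N.} (2006). \emph{Optimal Stopping and
Free-Boundary Problems}. Birkh\"auser.

\bibitem{Sh} {\sc Shiryaev, A. N.} (1963). On optimum methods in quickest detection
problems. \emph{Theory Probab. Appl.} 8 (22--46).

\end{thebibliography}

\end{document}
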